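# Equational axioms for regular string-to-string functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regular string-to-string functions are those computed by streaming string transducers with single-use registers. They can also be written as terms that manipulate lists. Bojańczyk, Lewandowski and Michno have recently axiomatised the terms that describe rational functions, and left the case of regular functions open. We solve this problem: finitely many uniform families of equations, with no induction rule or other implications, derive every true equation between regular terms. The proof shows that (a) a Krohn-Rhodes decomposition of two-way transducers can be carried out inside the equational system; (b) this gives a common normal form for any two terms; and (c) thanks to the single-use restriction, equivalent normal forms can be aligned and then proved equal.

## 1 Introduction

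Equivalence of regular expressions can be established in two ways. One can run an algorithm on automata, or one can rewrite one expression into the other using algebraic laws. The completeness theorems of Krob [14] and Kozen [13] say that the second method always works.

For transducers, only the first method was available until recently. Bojańczyk, Lewandowski and Michno [5] have now given a complete equational axiomatisation of the *rational functions*, which process their input in order. In their conclusions [5, Section 8], they ask for an extension to the *regular functions*, which can also reverse and duplicate parts of the input. This class is described by two-way transducers, MSO transductions [10], streaming string transducers [1], and regular list functions [4]. Its equivalence problem is decidable [12], but that does not yield a finite list of laws.

The following example shows what is new about the regular case.

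**Example 1.** Consider two transducers with input alphabet {a, b}. The first makes one pass and writes • for every letter. The second writes • for every a, returns to the beginning, and writes • for every b. They compute the same function, yet they produce a given output position from unrelated input positions. Such rearrangements can take place inside nested loops, and in unboundedly many parts of the output at once. ∎

Our main result, Theorem 3, is a complete axiomatisation of the regular functions. It is finitary and purely equational in the same sense as the one in [5]. The proof has three steps:

1. every term is provably a composition of prime functions;
2. any two terms can be provably brought into a *simple* form, over a common nested-list presentation of the input;
3. equivalent simple terms are provably equal.

The method comes from the theory of single-use transducers of Bojańczyk and Stefański [6]. They decompose two-way transducers into Mealy machines, homomorphisms, map reverse and map duplicate. They then translate into other models by post-composing with one prime at a time. This suits equational logic, since each prime needs only a few laws. As in their work, the single-use restriction serves to bound the interaction across a cut of the input. Here the items being moved around are the origins of output letters [3], rather than atoms.

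Two further results are used as black boxes: the completeness theorem of [5], and the bounded delay theorem of Filiot, Jecker, Löding and Winter [11]. The idea of simplifying terms by changing the input type is from [5], and builds on the use of factorisation forests in [4]. Our loops are a form of the chained sums of [2, 7].

The main text presents the axioms and derives completeness from several lemmas. All but one of these are proved in the appendix.

## 2 Terms and axioms

*Types* are built from the unit type 1 using A + B, A × B and A\*. A finite alphabet is a type 1 + ⋯ + 1. Values can be written as strings with brackets, and a function between types is *rational* if it is rational under this representation. The *rational terms* of [5] are built from atomic terms using composition, copairing [f, g], and the combinators f + g, f × g and map f.

**Theorem 1 ([5]).** *The rational terms denote exactly the rational functions between types. There is a finite set (R) of uniform families of equations from which every true equation between rational terms can be derived.*

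**Definition 2.** The *regular terms* are defined like the rational terms, with two more atomic terms for every type A: the diagonal diag : A → A × A, and list reversal rev : A\* → A\*.

Pairing is defined by ⟨f, g⟩ = (f × g) ∘ diag, and so these terms describe the regular list functions of [4].

**Notation.** We write ε for the empty list, [x] for a singleton, u·v for concatenation, and flat : A\*\* → A\* for flattening. The type A⁺ of nonempty lists, say A + A × A\* × A, has operations first and last. We fix a term, uniform in A, for the windows function [4, Example 3]:

adj [x₁, …, xₙ] = [(x₁, x₂), …, (xₙ₋₁, xₙ)].

For g : A × A → B\*, define loop(g) = flat ∘ map g ∘ adj. In other words,

loop(g) [x₁, …, xₙ] = g(x₁, x₂) ⋯ g(xₙ₋₁, xₙ).

We call g the *body* of the loop, and normally write it using the variables y, z. Expressions with variables abbreviate terms in the usual way. A function given to map or loop may not refer to outer variables.

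**The axioms.** Apart from (R), there are four groups. A list is assumed to be nonempty whenever first or last is applied to it.

*Structure.*

- **(S1)** The usual equations saying that terms form a category with terminal object 1, products × and coproducts +, and that f × g and f + g are the induced maps.
- **(S2)** map id = id, and map (f ∘ g) = map f ∘ map g.
- **(S3)** The operations ε, [−], ·, flat, rev and adj are natural. For example, adj (map f u) = map (f × f) (adj u).

*Reversal.*

- **(V1)** rev ε = ε, and rev [x] = [x].
- **(V2)** rev (u·v) = rev v · rev u.
- **(V3)** rev (flat U) = flat (rev (map rev U)).
- **(V4)** rev (rev u) = u.

*Adjacent pairs.*

- **(A1)** adj [x] = ε.
- **(A2)** adj (u·v) = adj u · [(last u, first v)] · adj v.
- **(A3)** adj (flat U) = adj (first U) · loop([(last y, first z)] · adj z)(U), for U : (A⁺)⁺.
- **(A4)** adj (rev u) = map swap (rev (adj u)), where swap(y, z) = (z, y).
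- **(A5)** map π₁ (adj (u·[x])) = u, and map π₂ (adj ([x]·u)) = u.
- **(A6)** adj (adj u) = map θ (adj (adj u)), where θ((x, y), (y′, z)) = ((x, y), (y, z)).
- **(A7)** p(first u) · loop(g(y, z)·p(z))(u) = loop(p(y)·g(y, z))(u) · p(last u).

*Unary strings.*

- **(U1)** rev u = u, for u : 1\*.
- **(U2)** flat (map π₁ U) · flat (map π₂ U) = flat (map ((u, v) ↦ u·v) U), for U : (1\* × 1\*)\*.

We write f ≡ g if the equation follows from the axioms by reflexivity, symmetry, transitivity and congruence. We make no attempt to minimise the list.

**Theorem 3.** *Two regular terms f, g : A → B denote the same function if and only if f ≡ g.*

Soundness is checked by inspecting the axioms. The rest of the paper proves completeness.

**Reasoning in the system.** We use four conventions.

*Variables.* Distributivity of × over + is a rational bijection. Hence, by (R) and (S1), terms modulo ≡ form a distributive category. This justifies substitution and case analysis.

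*Rational identities.* A true equation between rational terms is derivable, and so is every instance obtained by substituting regular expressions for its arguments. We say that such an instance holds *by (R)*. If x ↦ (r₁(x), r₂(x)) is rational, for rational terms r₁ and r₂, then ⟨r₁, r₂⟩ is provably equal to a rational term, as one sees by comparing projections.

*Covers.* A *cover* of X is a finite, jointly surjective family of rational terms ρᵢ : Xᵢ → X. By uniformisation of rational relations [8], their copairing has a rational right inverse. Therefore, if f ∘ ρᵢ ≡ g ∘ ρᵢ for all i, then f ≡ g. Likewise, an injective rational term has a rational left inverse, and can be cancelled on the output side.

*Nonempty lists.* The type A⁺ is covered by (x, u) ↦ [x]·u, and also by (u, x) ↦ u·[x]. With (S3), (V1) and (V2), this shows that map and rev provably preserve nonemptiness, that first and last are natural, and that rev exchanges them.

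## 3 A normal form via Krohn-Rhodes decomposition

In this section, we bring terms into a form whose recursion follows the structure of the input.

**Simple terms.** A *shape* is an expression built from 1 using X + Y, X × Y and X⁺. A value of a shape is a tree, whose *leaves* are its occurrences of the unit value. A leaf, or any other part of a value, is *exposed* if it is not inside a list.

**Definition 4.** Fix a finite output alphabet. The *simple terms* on a shape are the finite, possibly empty, concatenations of the following factors:

| Shape | Factors |
|---|---|
| 1 | a letter |
| Y + Z | [p, q], with p simple on Y and q simple on Z |
| Y × Z | p ∘ π₁ and q ∘ π₂, with p, q as above |
| Y⁺ | p ∘ first, p ∘ last, loop(g) and loop(g) ∘ rev, with p simple on Y and g simple on Y × Y |

The last two factors are called *forward* and *backward* loops. Every output letter of a simple term is produced at some leaf of the input. That leaf is its *origin*.

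We use the abbreviation

chain(p, g)(u) = p(first u) · loop(g(y, z)·p(z))(u).

Its output is p(x₁) g(x₁, x₂) p(x₂) ⋯ p(xₙ).

**Definition 5.** Let h be a morphism from output strings to a finite monoid. The *homogeneous terms* for h, and their *values*, are the simple terms generated by the following rules.

1. A letter c has value h(c).
2. The value of a concatenation is the product of the values.
3. Precomposing with a projection, first or last keeps the value.
4. If p and q both have value m, then so does [p, q].
5. If p has value m, g has value l, and mlm = m, then chain(p, g) and chain(p, g) ∘ rev have value m.

Every output of a homogeneous term is mapped by h to the value of the term. This fact has an equational form. For m in the image of h, let Gₘ be a rational term that fixes all strings in h⁻¹(m), and sends the other strings to one chosen element of h⁻¹(m).

**Lemma 6.** *If e is homogeneous with value m, then Gₘ ∘ e ≡ e.*

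**Refinements.** Consider finitely many simple terms on a shape X. A *refinement* consists of:

- a cover ρᵢ : Xᵢ → X by shapes, with an identification of the leaves of x with those of ρᵢ(x);
- for each given term e, simple terms eᵢ ≡ e ∘ ρᵢ which have the same origins as e.

When we *pass to a refinement*, we do so for all terms under consideration. We then work on one Xᵢ at a time, and keep the old names.

**Lemma 7 (Refinement Lemma).** *For every h, every finite set of simple terms has a refinement in which all terms are homogeneous. If h(w) determines the set of letters in w, then one can also ensure:*

(∗) *for every chain(p, g) in these terms, each letter that occurs in the term p or g appears in every output of p with an exposed origin.*

**Primes.** We use the prime functions of [6], in the following variant. Let Γ and Δ be disjoint finite alphabets, with the letters of Δ called *separators*. Let φ : Γ\* → Γ\* be either rev or w ↦ w·w. The rational term parse maps w₁d₁⋯wₙdₙw, where w, wᵢ ∈ Γ\* and dᵢ ∈ Δ, to [(w₁, d₁), …, (wₙ, dₙ)]. The rational term print maps this list to w₁d₁⋯wₙdₙ. Depending on φ, the term

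Φ = print ∘ map (φ × id) ∘ parse

is called *map reverse* or *map duplicate*. The remaining primes are rational: appending a letter, homomorphisms, and Mealy machines that work in either direction.

**Lemma 8.** *Every regular term between string types is provably equal to a composition of primes.*

**Lemma 9.** *Let e be simple and let P be prime. After passing to a refinement, P ∘ e is provably equal to a simple term. If P is a Mealy machine, every output position keeps its origin. If P is a homomorphism, no refinement is needed, and the new term is obtained by replacing the letters in e.*

These lemmas give the normal form.

**Theorem 10.** *For regular terms f, g : Σ\* → Γ\*, there is a cover ρᵢ of Σ\* by shapes such that all f ∘ ρᵢ and g ∘ ρᵢ are provably equal to simple terms.*

*Proof.* Cover Σ\* by 1 and Σ⁺. Both inclusions are provably simple: the first is ε, and the second is [first u] · loop([z])(u) by (A5). Decompose f and g into primes. Starting from two copies of each inclusion, apply Lemma 9 to one prime after another, refining both terms each time. ∎

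## 4 Completeness

It remains to compare simple terms. Example 1 shows that equivalent terms need not have the same origins. However, it is enough for them to agree on some of the origins.

Consider an output alphabet Λ + {•}, where the letters of Λ are called *markers*. For simple terms on the same shape, we write e ≈ e′ if on every input they have the same output, and every marker has the same origin in both. A loop is *marked* if a marker occurs in its body. A simple term is *anchored* if, for each of its marked loops, every output g(y, z) of the body contains a marker whose origin is an exposed leaf of z.

**Lemma 11.** *If e and e′ are anchored and e ≈ e′, then e ≡ e′.*

To apply this lemma, we build a term that knows the origins of the markers in two given terms at once. It will come from a two-way transducer.

For a value x of a shape, let code(x) be the list of its leaves, each labelled by its access path. The path records the side taken at each sum and product, and whether the first element is taken at each list. The function code is given by a simple term, in which each leaf produces its own label. The set of codes is regular, and the tree x is MSO-definable in code(x). By induction, every simple term is an MSO transduction of code(x), with the same origins.

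**Lemma 12 (Alignment Lemma).** *Let e and e′ be simple terms on the same shape that denote the same function. There are an injective function*

*mark : Γ\* → (Λ + {•})\*,*

*which is a composition of two Mealy machines, and a deterministic two-way transducer t, with the following property. The string t(code(x)) is obtained from mark(e(x)) by replacing each marker c with c c̄. Here c has the origin of its position under e, and c̄ has the origin of that position under e′.*

**Lemma 13.** *Let e be simple and let t be a deterministic two-way transducer that halts on all inputs. After passing to a refinement, there is a simple term with the same outputs and origins as t ∘ e.*

In these lemmas, an output letter of t inherits the origin of the letter under the head. Transducers produce no output on endmarkers. We first deduce the main theorem, and then prove the Alignment Lemma.

*Proof of Theorem 3.* Suppose that f and g denote the same function. By composing with a rational surjection Σ\* → A and a rational injection B → Γ\*, we may assume that they are string-to-string. By Theorem 10, it suffices to prove e ≡ e′ for simple terms with the same denotation.

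Apply the Alignment Lemma. By Lemmas 9 and 13, after passing to a refinement we have simple terms

e₁ ≡ mark ∘ e and e₂ ≡ mark ∘ e′,

with the origins of e and e′ respectively, and a simple term d with the outputs and origins of t ∘ code. Since mark is injective, it is enough to prove e₁ ≡ e₂.

Let K = ({•} ∪ {c c̄ : c ∈ Λ})\*. Apply the Refinement Lemma to e₁, e₂ and d, for a morphism that recognises K and determines the set of letters. Let η₁ be the homomorphism that erases barred letters. Let η₂ be the one that erases unbarred markers and removes the bars.

By (∗), the terms e₁ and e₂ are anchored. So are the simple terms for η₁ ∘ d and η₂ ∘ d, obtained by replacing letters. By the choice of d, we have e₁ ≈ η₁ ∘ d and e₂ ≈ η₂ ∘ d. If m is the value of d, then the image of Gₘ lies in K, where η₁ and η₂ agree. Hence

e₁ ≡ η₁ ∘ d ≡ η₁ ∘ Gₘ ∘ d ≡ η₂ ∘ Gₘ ∘ d ≡ η₂ ∘ d ≡ e₂.

The outer steps use Lemma 11, the middle step uses (R), and the other two use Lemma 6. ∎

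### 4.1 From single-use registers to aligned markers

We now prove the Alignment Lemma. This is the step where the single-use restriction is most visible.

We need two known results. First, MSO transductions, deterministic two-way transducers and deterministic single-use (copyless) streaming string transducers are equivalent even when origins must be preserved [3]. In the last model, the origin of a letter is the step at which it is put into a register.

The second result is about periodic factors. The *ℓ-factorisation* of a string is obtained by repeatedly cutting off the longest prefix whose primitive root has length at most ℓ. For a transducer and an input, let W(j, i) be the number of output positions up to j whose origin is at most i.

**Theorem 14 (Filiot, Jecker, Löding and Winter [11]).** *For every two equivalent deterministic copyless streaming string transducers, with counting functions W and W′, there are k and ℓ such that*

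*|W(j, i) − W′(j, i)| ≤ k*

*holds for every input, every input position i, and every last position j of a factor in the ℓ-factorisation of the output.*

*Proof of Lemma 12.* View e and e′ as streaming string transducers on codes, with empty output on other strings. Let r bound their numbers of registers, and take k and ℓ from Theorem 14.

Let Λ be the set of nonempty strings of length at most ℓ. The function mark labels the last position of each factor in the ℓ-factorisation by the primitive root of that factor, and all other positions by •. It is injective. It is an MSO relabelling, and hence a composition of a right-to-left and a left-to-right Mealy machine.

Write o(j) and o′(j) for the two origins of an output position j.

**Claim.** *For each input position i, at most 4r(2k + 1) markers j have exactly one of o(j), o′(j) at most i.*

After step i, all letters produced so far that reach the output are in the registers. The content of each register is used at most once. Therefore {j : o(j) ≤ i} is a union of at most r intervals, and the same holds for o′. It follows that

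{j : o(j) ≤ i < o′(j)}

is a union of at most 2r intervals. If j < j′ are markers in one such interval, then W(−, i) − W′(−, i) increases by j′ − j between them. Hence j′ − j ≤ 2k, and the interval has at most 2k + 1 markers. Exchanging o and o′ gives the claim.

Next we show that the correspondence between the markers of e and those of e′ is MSO-definable. In both transductions, an output position is represented by its origin and one of finitely many copy indices. Associate with each marker j the closed interval of input positions between o(j) and o′(j). By the claim, every input position lies in a bounded number of these intervals. They can therefore be coloured with boundedly many colours, so that intervals of the same colour are disjoint.

Give both representatives of j the colour of its interval. When the representatives of one colour are listed in input order, the first corresponds to the second, the third to the fourth, and so on. An MSO formula can guess a colouring and check that this rule defines an order-preserving bijection between the two sets of markers. There is only one such bijection.

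It follows that the string described in the lemma, together with its origins, is defined by an MSO transduction. Hence it is computed by a two-way transducer. ∎

## References

1. R. Alur, P. Černý. Expressiveness of streaming string transducers. FSTTCS 2010.
2. R. Alur, A. Freilich, M. Raghothaman. Regular combinators for string transformations. CSL-LICS 2014.
3. M. Bojańczyk. Transducers with origin information. ICALP 2014.
4. M. Bojańczyk, L. Daviaud, S. N. Krishna. Regular and first-order list functions. LICS 2018.
5. M. Bojańczyk, K. Lewandowski, K. Michno. The equational theory of rational string-to-string functions. arXiv:2611.34324, 2026. Full version of a POPL 2027 paper.
6. M. Bojańczyk, R. Stefański. Single-use automata and transducers for infinite alphabets. ICALP 2020.
7. V. Dave, P. Gastin, S. N. Krishna. Regular transducer expressions for regular transformations. LICS 2018.
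8. S. Eilenberg. *Automata, Languages, and Machines*, volume A. Academic Press, 1974.
9. C. C. Elgot, J. E. Mezei. On relations defined by generalized finite automata. *IBM J. Res. Dev.* 9, 1965.
10. J. Engelfriet, H. J. Hoogeboom. MSO definable string transductions and two-way finite-state transducers. *ACM Trans. Comput. Log.* 2, 2001.
11. E. Filiot, I. Jecker, C. Löding, S. Winter. A regular and complete notion of delay for streaming string transducers. STACS 2023.
12. E. M. Gurari. The equivalence problem for deterministic two-way sequential transducers is decidable. *SIAM J. Comput.* 11, 1982.
13. D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Inf. Comput.* 110, 1994.
14. D. Krob. Complete systems of B-rational identities. *Theor. Comput. Sci.* 89, 1991.
15. J. C. Shepherdson. The reduction of two-way automata to one-way automata. *IBM J. Res. Dev.* 3, 1959.
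16. I. Simon. Factorization forests of finite height. *Theor. Comput. Sci.* 72, 1990.

## A Terms as compositions of primes

This section proves Lemma 8. Call a term a *pipeline* if it is provably equal to a composition of rational terms and terms of the form

P = map (φ × id) : (Γ\* × Δ)\* → (Γ\* × Δ)\*,

with Γ, Δ and φ as in Section 3. We show that every regular term is a pipeline.

**Combinators.** Let F be one of the functors

(−)\*, (−) × E, E × (−), (−) + E, E + (−).

It preserves composition and rational terms. To show that it preserves pipelines, it is enough to treat F(P). For a larger alphabet Δ′, define an injective rational term

enc : F((Γ\* × Δ)\*) → (Γ\* × Δ′)\*.

It copies the list entries in order, and inserts dummy entries (ε, d) with d ∈ Δ′ ∖ Δ. For the list functor, it puts one dummy after each inner list. For the other functors, it replaces the element of E by a nonempty sequence of dummies that spells its string representation.

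Let P′ be the version of P for Δ′. By (S2) and (S3), it commutes with concatenation, flattening and the inclusion of Δ in Δ′. It fixes dummies because φ(ε) ≡ ε. Hence enc ∘ F(P) ≡ P′ ∘ enc. Composing with a rational left inverse of enc shows that F(P) is a pipeline.

This handles all combinators. Indeed, f × g ≡ (f × id) ∘ (id × g), the same holds for +, and [f, g] ≡ [id, id] ∘ (f + g).

**Atomic terms.** The term φ is a pipeline, because φ(w) can be extracted from P[(w, d)].

For a type A, let s : A → Γ\* be the string representation followed by an endmarker. The functions (x, y) ↦ s(x)·s(y) and u ↦ flat (map s u) are injective and rational. Let δ₁ and δ₂ be rational left inverses of them. Then

diag(x) ≡ δ₁(s(x)·s(x)),

and, by (S3), (V3) and (V4),

rev u ≡ δ₂(flat (map s (rev u))) ≡ δ₂(rev (flat (map (rev ∘ s) u))).

The right-hand sides use duplication and reversal only on strings, so they are pipelines.

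**Conclusion.** Since parse ∘ print ≡ id, we have P ≡ parse ∘ Φ ∘ print. Therefore every term between string types is provably a composition of terms Φ and rational string-to-string terms. By [9], each rational function can be computed by appending an endmarker, applying a Mealy machine in each direction, and applying a homomorphism. This last decomposition is provable by (R). ∎

## B Factorisation forests

This section proves the Refinement Lemma, by induction on the shape X. Call a term *visible* if every letter in any of its outputs appears there with an exposed origin. When h determines the set of letters, we also show that the refined terms are visible, and that so is p in each of their chains.

This implies (∗). Indeed, an induction on Definition 5 shows that each letter occurring in a homogeneous term appears in all its outputs. Moreover, mlm = m shows that the letters of g are among those of p.

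We may treat the factors of a concatenation separately. The case X = 1 is immediate. For a sum, take the union of the covers for the summands. For a product, take all products of shapes from the two covers. The remaining case is X = Y⁺.

**The cover.** Let Q be the set of terms on Y that the given terms apply to first, to last, or to one variable of a loop body. The induction hypothesis for Q gives shapes Y₁, …, Yₖ.

A nonempty list over Y₁ + ⋯ + Yₖ represents a list over Y. Its *profile* consists of:

- the summands containing its first and last elements;
- the image under h of the output of each given forward or backward loop.

The image of a body g(y, z) under h depends only on the summands of y and z. Hence the profile of a concatenation is determined by the profiles of its parts, and the profiles form a finite semigroup.

For each profile σ, we define shapes T(σ, n), with rational maps ρ : T(σ, n) → Y⁺ that list the represented elements. The shape T(σ, 0) is the sum of those Yᵢ whose singletons have profile σ. The shape T(σ, n + 1) is the sum of:

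1. T(σ, n);
2. T(σ₁, n) × T(σ₂, n), for all σ₁σ₂ = σ;
3. (T(σ, n) × T(σ, n)⁺) × T(σ, n), if σ is idempotent.

Shapes that would be empty are omitted. By the Factorisation Forest Theorem [16], the shapes T(σ, n) cover Y⁺ for some n.

**Homogeneity.** Let F be one of the given loops, or q ∘ first or q ∘ last with q ∈ Q. We show by induction on n that F ∘ ρ is provably homogeneous on T(σ, n). Its value is then determined by σ, so the summands can be combined by copairing.

For first and last, the claim follows by descending into the first or last component. Consider F = loop(g). On singletons it is ε, by (A1). On a product, (A2) gives

F(ρy · ρz) ≡ F(ρy) · g′(y, z) · F(ρz), where g′(y, z) = g(last ρy, first ρz).

The term g′ is a concatenation of terms q(last ρy) and q(first ρz), and so it is provably homogeneous. On T(σ, n)⁺ with σ idempotent, (A3) and naturality give

F(flat (map ρ U)) ≡ chain(F ∘ ρ, g′)(U).

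If m and l are the values of F ∘ ρ and g′, then σσ = σ gives mlm = m. Thus the chain is homogeneous. Item 3 now follows by using the product case twice.

For a backward loop, use the same calculations after

rev (ρy · ρz) ≡ rev ρz · rev ρy,

rev (flat (map ρ U)) ≡ flat (map (rev ∘ ρ) (rev U)).

All these equations only regroup the output, and so they preserve origins.

**Visibility.** We show that the term for F ∘ ρ on T(σ, n) is visible, again by induction on n. The first and last elements are always reached through exposed components, thanks to the two outer components in item 3. This deals with q ∘ first and q ∘ last.

Let F be a loop. In item 2, all three factors of its output are visible. In item 3, the whole output has the same value as the part produced on the leftmost component. That part therefore contains all the letters. It is visible by induction, and its component is exposed.

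Every new chain has p = F ∘ ρ on some T(σ, n). All other chains come from the induction hypothesis for Y. ∎

## C Post-composition with primes

### C.1 Proof of Lemma 6

We use induction on Definition 5. A letter and the empty concatenation are handled by (R). Projections, first, last and copairing are immediate. For a concatenation, Gₘₙ fixes Gₘ(u)·Gₙ(v) by (R).

In a chain, the body has value lm. The induction hypothesis and (S2) show that the list of its outputs is provably fixed by map Gₗₘ. Since mlm = m, the term Gₘ fixes Gₘ(u) · flat (map Gₗₘ U) by (R). Backward chains follow by substitution. ∎

### C.2 Rational primes

We now turn to Lemma 9. A constant letter is provably simple on every shape, since it can be produced at the first leaf. This deals with appending a letter. By (R), a homomorphism commutes with concatenation and flat, so it can be pushed down to the letters.

Consider a left-to-right Mealy machine, and write L[q] for its function when started in state q. Pass to a refinement where e is homogeneous for the transition morphism. We show by induction that L[q] ∘ e is provably simple for every q. By (R),

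L[q](Gₘ(u)·v) ≡ L[q](Gₘ(u)) · L[qm](v),

L[q](flat (map Gₙ U)) ≡ flat (map (L[q] ∘ Gₙ) U), provided that qn = q.

By Lemma 6, the first equation handles concatenation. In a chain, the state after the initial p is qm. The body has value lm, which fixes this state. Hence

L[q](chain(p, g)(u)) ≡ L[q](p(first u)) · loop(L[qm](g(y, z)) · L[qml](p(z)))(u).

The other cases are immediate. Only the letters change, and so origins are preserved. A right-to-left machine is treated symmetrically, after rewriting chains using (A7), which also preserves origins.

### C.3 Map reverse and map duplicate

First observe that if e is simple, then φ ∘ e is provably simple. This is clear for duplication. For reversal, push rev down to the letters using (V1)–(V4) and the following consequence of (V3), (A4) and naturality:

rev (loop(g)(u)) ≡ loop(rev (g(z, y)))(rev u).

As in the construction for streaming string transducers in [6], we divide a string into its first block, its last block, and the rest. Let hd(v) and tl(v) be the longest prefix and suffix of v without separators. Let Z(v) be v with tl(v) removed, so that v ≡ Z(v)·tl(v). Let Ψ(v) be the result of removing hd(v) and then applying Φ.

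Below, w ranges over Γ\* and d over separators. The following equations are obtained by using (R) for parse and print, and (S3) for the map between them:

- Φ(w) ≡ ε and Φ(v·w) ≡ Φ(v);
- Φ(w·d·v) ≡ φ(w)·d·Φ(v);
- Φ(Z(v)·v′) ≡ Φ(v)·Φ(v′);
- Φ(flat (map Z U)) ≡ flat (map Φ U).

Let h map strings with a separator to 0, and other strings to 1. Let s stand for an output of G₀. The term G₀ factors rationally through (w′, d, v′) ↦ w′·d·v′. Substituting this form for s, the equations above give

Φ(w·s) ≡ φ(w·hd s)·Ψ(s),  (1)

Ψ(w·s) ≡ Ψ(s) and Ψ(s·v) ≡ Ψ(s)·Φ(tl s·v).  (2)

By Lemma 6, any homogeneous term of value 0 may be substituted for s.

Pass to a refinement where e is homogeneous for h. A term of value 1 uses no separators, so it is a simple term over Γ, and Φ maps it to ε. For value 0, equation (1) reduces Lemma 9 to the following claim.

**Claim.** *If e is homogeneous of value 0, then hd ∘ e, tl ∘ e and Ψ ∘ e are provably simple.*

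We use induction on Definition 5. Only concatenations and chains need an argument. For e = e₁·e₂, equations (1), (2) and (R) give:

| Values of e₁, e₂ | hd e | tl e | Ψ e |
|---|---|---|---|
| 1, 0 | e₁ · hd e₂ | tl e₂ | Ψ e₂ |
| 0, 1 | hd e₁ | tl e₁ · e₂ | Ψ e₁ |
| 0, 0 | hd e₁ | tl e₂ | Ψ e₁ · φ(tl e₁ · hd e₂) · Ψ e₂ |

Let e = chain(p, g). Then p has value 0. By (R) and (A7),

hd e(u) ≡ hd p(first u) and tl e(u) ≡ tl p(last u).

Put b(y, z) = g(y, z)·p(z). Write p(z) as Z(p(z))·tl p(z), and apply (A7) to the term tl ∘ p. Since p(z) contains a separator, we get

tl p(first u) · loop(b)(u) ≡ loop(Z(tl p(y)·b(y, z)))(u) · tl p(last u).

Using (2), the equations for Φ, and then (1), we obtain

Ψ e(u) ≡ Ψ p(first u) · loop(φ(tl p(y) · hd b(y, z)) · Ψ b(y, z))(u).

The terms hd ∘ b and Ψ ∘ b are provably simple by the induction hypothesis and the table. Hence so is the right-hand side. For a backward chain, substitute rev u for u. This proves the claim, and Lemma 9. ∎

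## D From two-way transducers to simple terms

This section proves Lemma 13. No equations need to be derived here.

Assume that t halts only on an endmarker. Let h be its Shepherdson morphism [15]. For each side and state in which a run can enter a string, h records whether the run leaves the string, and if so, on which side and in which state. Pass to a refinement where e is homogeneous for h.

We show by induction on e that, for each entry from which the run leaves e(x), its output and origins are given by a simple term. This suffices, because the whole run is a fixed sequence of such visits, determined by the value of e.

For a letter, the output is a constant. For a concatenation, the sequence of visits to the factors is determined by their values. Copairing, projections, first and last are immediate.

Consider chain(p, g), entered from the left. The argument is that of the monotonicity lemma for runs in [6]. If the run leaves p(x₁) on the left, the induction hypothesis for p applies. Otherwise, it leaves on the right in some state q.

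Since mlm = m, the run with the same entry on p(y) g(y, z) p(z) also leaves on the right in state q. Consider its part after it first leaves p(y). This part begins and ends in state q, and is a fixed sequence of visits to the three factors. Its output is therefore a simple term g′(y, z). The run on the chain repeats this part for each adjacent pair. Its output is the output of the first visit to p(x₁), followed by loop(g′).

An entry from the right gives a backward loop in the same way. For chain(p, g) ∘ rev, the two directions are exchanged. ∎

## E Comparing anchored terms

This section proves Lemma 11. We begin with terms that have no markers.

### E.1 Unary outputs

**Lemma 15.** *Every simple term over a one-letter alphabet is provably equal to a rational term.*

*Proof.* Let r₁, r₂ : X → 1\* be rational. Run bimachines for both on the representation of the input, and list the pair of outputs at each position. This gives a rational s : X → (1\* × 1\*)\* with rᵢ ≡ flat ∘ map πᵢ ∘ s. By (U2), the term r₁(x)·r₂(x) is provably rational. Thus provably rational unary terms are closed under concatenation.

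We now use induction on the shape. Only loops need an argument. By (U1) and (V2), concatenation on 1\* is provably commutative. Hence a body can be written as α(y)·β(z), with α and β provably rational by induction. By (U2) and (A5),

loop(α(y)·β(z))(u) ≡ flat (map α u′) · flat (map β u″),

where u′ and u″ are u without its last and first element, respectively. This is a concatenation of provably rational terms.

For a backward loop, the same calculation produces rev u″ and rev u′. The reversals can be removed, since (V3) and (U1) give flat (rev U) ≡ flat U for U : 1\*\*. ∎

By (R), simple terms without markers are therefore provably equal whenever they denote the same function.

### E.2 Two moves

We use two refinements. Each is applied to a part of the shape that lies only under products.

- *Splitting* replaces Y + Z by the two cases Y and Z.
- *Unfolding* replaces Y⁺ by the five cases Y, Y², Y³, Y⁴ and Y² × Y⁺ × Y².

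Under unfolding, first and last become projections. By (A1), (A2), (V1) and (V2), a loop becomes a concatenation of instances of its body. In the fifth case, there is also one loop with the same body, over the middle list. Both moves preserve origins and introduce no new loop bodies. Hence they preserve ≈ and being anchored.

After splitting all exposed sums, the shape is a product of units and lists. A simple term is then a concatenation of factors, each applied to one component.

Consider an occurrence of a subterm that is not inside any loop. It is reached through projections, case branches, first and last. The outermost step that is not a projection can be removed by a move. Thus, after finitely many moves, in each resulting case the occurrence has either disappeared or is applied to an exposed component. We call this *exposing* the occurrence. The only subterms duplicated in the process are those in the bodies of loops over the unfolded lists.

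### E.3 Proof of Lemma 11

The *depth* of a loop is the nesting depth of lists in the shape on which it runs. Let D be the largest depth of a marked loop in e or e′, and let N be the number of marked loops of this depth. We use induction on (D, N), ordered lexicographically, over all shapes.

**Induction base.** Suppose that there are no marked loops. Expose all occurrences of markers, which duplicates none of them, and split all exposed sums. In each case, the terms become

e = w₀ c₁ w₁ ⋯ cₖ wₖ and e′ = w′₀ c′₁ w′₁ ⋯ c′ₗ w′ₗ,

where the cᵢ, c′ᵢ are markers and the wᵢ, w′ᵢ are simple terms without markers. Since the outputs agree, the marker sequences are equal, and wᵢ and w′ᵢ denote the same function. Lemma 15 finishes this case.

**Induction step.** A marked loop of depth D is not inside another loop, since that loop would be marked and deeper. Expose it. Only lists of depth greater than D are unfolded, so no marked loop is duplicated. In the cases where the loop disappears, the induction hypothesis applies.

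After splitting the exposed sums, we may therefore assume that the shape is a product, and that one of the terms, say e, has a marked loop of depth D over a component Y⁺. Let F be the leftmost marked loop over this component in e.

*Matching the loops.* Suppose that the component holds [x₁, …, xₙ]. For 1 < i < n, only loops over this component can produce letters with origin in xᵢ. Since e is anchored, F produces a marker whose origin is an exposed leaf of xᵢ. Let Jᵢ be the first such marker in the output. It is produced by F.

Since e ≈ e′, the position Jᵢ is the same for both terms. Thus e′ also has a marked loop over this component. Its leftmost one, F′, produces Jᵢ because e′ is anchored.

In a forward loop, Jᵢ lies in the iteration (xᵢ₋₁, xᵢ), and so J₂, J₃, … increases. In a backward loop it decreases. Taking n ≥ 4 shows that F and F′ have the same direction. From now on, let u = [x₁, …, xₙ] be the list in the order in which they read it. Write

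e = A · loop(g)(u) · B and e′ = A′ · loop(g′)(u) · B′.

*Cutting the bodies.* Split the exposed sums of z. In each case, g(y, z) becomes a concatenation in which the letters produced at exposed leaves of z are separate factors. Cut it just before the first marker among these. Combining the cases gives terms l and r with

g(y, z) ≡ l(y, z)·r(y, z).

In each case, l and r are simple and anchored. Define l′ and r′ from g′ in the same way, and put

k(x, y, z) = r(x, y)·l(y, z) and k′(x, y, z) = r′(x, y)·l′(y, z).

For n = 4, the part of the output from J₂ up to, but excluding, J₃ is both k(x₁, x₂, x₃) and k′(x₁, x₂, x₃). The three elements are arbitrary. Hence k ≈ k′ in every case of the splitting of y and z. All loops in these terms have depth less than D, and so k ≡ k′ by the induction hypothesis.

*Identifying the middle parts.* Unfold the component. In the four short cases its loops disappear, and the induction hypothesis applies. In the remaining case, adj u is provably nonempty, with first element (x₁, x₂) and last element (xₙ₋₁, xₙ). Applying (A5) and then (A7) to the list adj u gives

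loop(g)(u) ≡ l(x₁, x₂) · I · r(xₙ₋₁, xₙ),

where I = loop(r(y)·l(z))(adj u), with y and z now ranging over pairs. The same holds for g′, with a term I′.

By (A6), we may precompose the bodies of I and I′ with θ. They then become k and k′, applied to the same three coordinates. Therefore I ≡ I′.

*The remaining parts.* We have derived

e ≡ (A · l(x₁, x₂)) · I · (r(xₙ₋₁, xₙ) · B),

e′ ≡ (A′ · l′(x₁, x₂)) · I · (r′(xₙ₋₁, xₙ) · B′).

In both lines, the first bracket is the output before J₂. The first brackets therefore occupy the same output positions. The middle parts have the same length, so the last brackets also occupy the same positions.

After splitting the exposed sums of x₂ and xₙ, both pairs of brackets consist of anchored simple terms related by ≈. Each pair has fewer than N marked loops of depth D, because F and F′ are gone. By the induction hypothesis, the terms in each pair are provably equal. Hence e ≡ e′. ∎
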